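\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\desc}{\mathrm{desc}}
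\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title[Descent and Brauer-Manin obstructions for singular varieties]
{Comparing descent obstruction and Brauer-Manin obstruction for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which singularities can be allowed in the equivalence between descent obstruction and \'etale Brauer-Manin obstruction for quasi-projective varieties over number fields. The equivalence holds if all points are geometrically unibranch and the strictly henselian class groups of the normalization are finite up to a $\Q$-vector space. Every other type of reduced singularity gives a variety with empty Brauer-Manin set and non-empty descent set. Over every number field this already happens for a quartic threefold with $16$ nodes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

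Answering a question of Poonen \cite{P}, Demarche \cite{D09} and Skorobogatov \cite{Sk} showed that descent under linear algebraic groups and the \'etale Brauer-Manin obstruction cut out the same adelic points on a smooth projective geometrically integral variety. Cao, Demarche and Xu \cite[Theorem 1.5]{CDX} replaced ``projective'' by ``quasi-projective''. Since then Cao \cite{Cao} has proved that iterating descent gives nothing more, and the comparison has been studied for smooth stacks by Wu and Lv \cite{WL} and by Lv, Wu and Zhang \cite{LWZ}. Li, Liu, Lv and Zhang \cite{LLLZ} obtain the equality for smooth separated Deligne-Mumford stacks with quasi-projective coarse space. All these results assume smoothness. Here we find how far this assumption can be relaxed.

Throughout, $k$ is a number field with adelic ring $\A_k$, algebraic closure $\bar k\subset\C$ and absolute Galois group $\Gamma_k$. We keep the conventions of \cite{CDX}: varieties are separated schemes of finite type, and $\Br(X)=H^2_{\et}(X,\Gm)$. The adelic points orthogonal to $\Br(X)$ form the set $X(\A_k)^{\Br}$. Writing $f_\sigma:Y^\sigma\to X$ for the twists of a torsor $f:Y\to X$, one puts
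$$X(\A_k)^{\desc}=\bigcap_{f}\ \bigcup_{\sigma\in H^1(k,G)}f_\sigma(Y^\sigma(\A_k)),\qquad
X(\A_k)^{\et,\Br}=\bigcap_{f}\ \bigcup_{\sigma\in H^1(k,F)}f_\sigma(Y^\sigma(\A_k)^{\Br}).$$
The first intersection is over the torsors under linear algebraic $k$-groups $G$, the second over the torsors under finite $k$-groups $F$.

\begin{definition}\label{def-mild}
Let $X$ be a variety over $k$, let $x\in X(\bar k)$, and let $R$ be the henselization of $X_{\bar k}$ at $x$. We call $x$ \emph{unibranch} if $R$ has only one minimal prime. We call $x$ \emph{mild} if it is unibranch and the class group of the normalization of $R_{\rm red}$ is the direct sum of a finite group and a $\Q$-vector space. The variety $X$ is \emph{mild} if all its $\bar k$-points are.
\end{definition}

Quotient singularities, rational surface singularities and local complete intersections which are regular in codimension $3$ are mild (Example \ref{examples}). The first result extends \cite[Theorem 1.5]{CDX} to all mild varieties, integral or not.

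\begin{thm}\label{A}{\rm (Theorem \ref{positive})}
Every mild quasi-projective variety $X$ over a number field $k$ satisfies
$$X(\A_k)^{\desc}=X(\A_k)^{\et,\Br}.$$
\end{thm}

Most of the paper is spent proving that no further singularity can be allowed.

\begin{definition}
Let $X$ and $Z$ be varieties over number fields contained in $\bar k$. We say that $X$ \emph{has the singularities of} $Z$ if for every $x\in X(\bar k)$ there are $z\in Z(\bar k)$ and $m,n\geq0$ such that the henselizations of $X_{\bar k}\times\Aff^m$ at $(x,0)$ and of $Z_{\bar k}\times\Aff^n$ at $(z,0)$ are $\bar k$-isomorphic.
\end{definition}

This relation is transitive, and it holds whenever there is a smooth morphism $X\to Z$.

\begin{thm}\label{B}{\rm (Theorem \ref{negative})}
Let $Z$ be a reduced variety over $k$ which is not mild. Then there are a finite extension $k'/k$ and a quasi-projective variety $X$ over $k'$ with the singularities of $Z$ such that
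$$X(\A_{k'})^{\Br}=\emptyset\qquad\text{and}\qquad X(\A_{k'})^{\desc}\neq\emptyset .$$
If all points of $Z$ are unibranch, for instance if $Z$ is normal, one can take $X$ geometrically integral.
\end{thm}

A variety with the singularities of a mild variety is mild (Corollary \ref{criterion}), so the two theorems combine into a classification.

\begin{cor}\label{iff}
For a reduced variety $Z$ over $k$, the following are equivalent.
\begin{enumerate}
\item $Z$ is mild.
\item $X(\A_{k'})^{\desc}=X(\A_{k'})^{\et,\Br}$ for every finite extension $k'/k$ and every quasi-projective variety $X$ over $k'$ with the singularities of $Z$.
\item For all such $k'$ and $X$, if $X(\A_{k'})^{\Br}$ is empty then so is $X(\A_{k'})^{\desc}$.
\end{enumerate}
\end{cor}

The varieties constructed for Theorem \ref{B} are not proper, and their dimension exceeds that of $Z$. They are built from a projective example which needs no extension of the ground field.

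\begin{thm}\label{Cq}{\rm (Theorem \ref{quartic})}
Over every number field $k$ there is a quartic hypersurface $Q\subset\PP^4_k$, whose singular locus consists of $16$ ordinary double points and which has smooth points over all completions of $k$, such that
$$Q(\A_k)^{\desc}=Q(\A_k)\qquad\text{and}\qquad Q(\A_k)^{\Br}=\emptyset.$$
\end{thm}

The reason for these failures is that descent only sees torsion Brauer classes. That local class groups can make $\Br(X)$ non-torsion goes back to Mumford \cite{Mu} and Grothendieck \cite[\S1]{Gr}; see \cite[Chapter 8]{CTS}. Brauer groups of singular varieties have been used arithmetically by Bright \cite{Bri} for del Pezzo surfaces and by Harpaz and Skorobogatov \cite{HS} for curves. In those cases the Brauer group is torsion.

Cohomology of schemes is \'etale cohomology. We write $[M]\in H^2(X,\mu_n)$ for the Kummer class of a line bundle or Cartier divisor $M$, and we often use that $H^2(X,\mu_n)\to\Br(X)[n]$ is onto. Simply connected spaces are understood to be connected. An element of an abelian group $G$ is called \emph{odd} if it does not lie in $2G+G_{\tors}$. An element whose image under a homomorphism is odd is itself odd.

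In \S\ref{torsion} we compute the descent set of any quasi-projective variety, and \S\ref{local} collects what we need about local class groups. Theorem \ref{A} follows in \S\ref{cI} and Theorem \ref{Cq} in \S\ref{sq}. The main construction is carried out in \S\ref{families}, and Theorem \ref{B} is deduced from it in \S\ref{cII}.

\section{Descent and torsion Brauer classes}\label{torsion}

Let $X(\A_k)^{\tors}$ be the set of adelic points orthogonal to $\Br(X)_{\tors}$. Define $X(\A_k)^{\et,\tors}$ like $X(\A_k)^{\et,\Br}$, with $Y^\sigma(\A_k)^{\tors}$ in place of $Y^\sigma(\A_k)^{\Br}$. All these sets are functorial in $X$. The Brauer group of a smooth variety is torsion, so nothing changes in the smooth case.

\begin{lem}\label{bundle}
Let $p:X'\to X$ be a morphism of varieties which is Zariski-locally trivial with fibre $\Phi$. Suppose that $\Phi(\C)$ is simply connected.
\begin{enumerate}
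\item Pull-back by $p$ is an equivalence between the finite \'etale covers of $X$ and those of $X'$.
\item The stalks of $R^2p_*\mu_n$ are the groups $H^2(-,\mu_n)$ of the geometric fibres of $p$, and the sequence
$$0\to H^2(X,\mu_n)\to H^2(X',\mu_n)\to H^0(X,R^2p_*\mu_n)$$
is exact.
\item If $p$ is a torsor under $\SL_m$ or under a vector bundle, then $p$ maps $X'(\A_k)^{\et,\tors}$ onto $X(\A_k)^{\et,\tors}$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\C$, (1) follows from the homotopy sequence of a fibre bundle and Riemann's existence theorem. It then holds over $\bar k$, and over $k$ by Galois descent.

Direct images along $\Phi\to\Spec k$ commute with arbitrary base change \cite[Th.~finitude, 1.9]{SGA45}. This gives the stalks in (2), as well as $p_*\mu_n=\mu_n$ and $R^1p_*\mu_n=0$. The sequence comes from the Leray spectral sequence.

In (3), the torsor extends over an integral model, and such torsors are trivial over local rings. So any $x\in X(\A_k)^{\et,\tors}$ lifts to some $x'\in X'(\A_k)$. By (1), a torsor over $X'$ under a finite group is the pull-back of a torsor $Y\to X$. Lift $x$ to $y\in Y^\sigma(\A_k)^{\tors}$. As $H^2(\Phi_{\bar k},\mu_n)=0$, part (2) shows that all torsion Brauer classes on $Y^\sigma\times_XX'$ come from torsion classes on $Y^\sigma$. They are therefore orthogonal to $(y,x')$.
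\end{proof}

The next statement reduces to the smooth case by passing to a torsor under $\SL_m$. This device is used for quotient stacks in \cite{LWZ}.

\begin{prop}\label{desc-tors}
For every quasi-projective variety $X$ over $k$, one has $X(\A_k)^{\desc}=X(\A_k)^{\et,\tors}$.
\end{prop}

\begin{proof}
By Gabber's theorem \cite[Theorem 4.2.1]{CTS}, a torsion Brauer class on a quasi-projective variety $Y$ is the coboundary of a torsor under some $\mathrm{PGL}_n$. By the reciprocity law, $Y(\A_k)^{\desc}\subseteq Y(\A_k)^{\tors}$. Moreover \cite[Proposition 6.6]{CDX} states, for any variety $X$ and any torsor $f:Y\to X$ under a finite group $F$, that
$$X(\A_k)^{\desc}=\bigcup_{\sigma\in H^1(k,F)}f_\sigma(Y^\sigma(\A_k)^{\desc}).$$
Hence $X(\A_k)^{\desc}\subseteq X(\A_k)^{\et,\tors}$.

Conversely, let $x\in X(\A_k)^{\et,\tors}$ and let $Y\to X$ be a torsor under a linear group $G\subset\SL_m$. The variety $X'=\SL_m\times^GY$ is a torsor over $X$ under $\SL_m$, and it has a morphism $\pi:X'\to\SL_m/G$. The $G$-torsors $Y\to X$ and $\SL_m\to\SL_m/G$ have the same pull-back to $X'$, namely $\SL_m\times Y$. By Lemma \ref{bundle}, $x$ lifts to $x'\in X'(\A_k)^{\et,\tors}$. Since $\SL_m/G$ is smooth, quasi-projective and geometrically integral, \cite[Theorem 1.5]{CDX} gives
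$$\pi(x')\in(\SL_m/G)(\A_k)^{\et,\Br}=(\SL_m/G)(\A_k)^{\desc}.$$
So $\pi(x')$ lifts to a twist of $\SL_m\to\SL_m/G$, and $x$ lifts to the corresponding twist of $Y$.
\end{proof}

\section{Local class groups}\label{local}

Let $Z$ be a normal variety, $P\in Z(\bar k)$ a singular point, and $R$ the henselization of $Z_{\bar k}$ at $P$. Choose a projective resolution of $Z_{\bar k}$ such that the reduced fibre $E$ over $P$ has semi-abelian $\Pic^0$. This holds if $E$ is a divisor with strict normal crossings. Let $T\to\Spec R$ be the base change of the resolution, and let $\Lambda\subset\Pic(T)$ be generated by the exceptional prime divisors. Then $\Cl(R)=\Pic(T)/\Lambda$. With $r:\Pic(T)\to\Pic(E)$ the restriction map, put
$$G=r(\Pic(T))/r(\Lambda).$$
The following description is of a classical kind (compare \cite{Mu} and \cite{Bo}). We include a proof because $P$ need not be isolated.

\begin{lem}\label{structure}
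There are exact sequences
$$0\to N\to\Cl(R)\to G\to0,\qquad 0\to\Pic^0(E)\to G\to G'\to0,$$
where $N$ is a $\Q$-vector space and $G'$ is finitely generated.
\end{lem}

\begin{proof}
Proper base change gives $H^i(T,\mu_n)=H^i(E,\mu_n)$. The unit groups $R^\times$ of $T$ and $\bar k^\times$ of $E$ are divisible. By the Kummer sequence, $r$ is therefore bijective on $n$-torsion and injective modulo $n$, for all $n$. It follows that $N=\ker(r)$ is uniquely divisible.

We claim that $\Pic^0(E)$ lies in the image of $r$. Let $E_i$ be the infinitesimal neighbourhoods of $E$ in $T$. The torsion points of $\Pic^0(E)$ lift to torsion points of $\Pic(T)$, hence of $\Pic(E_i)$. They form a divisible group and the N\'eron-Severi group of $E_i$ is finitely generated, so they lift to $\Pic^0(E_i)$. They are also Zariski dense, so the homomorphism of algebraic groups $\Pic^0(E_i)\to\Pic^0(E)$ is onto. The preimages of a given point thus form an inverse system of cosets of algebraic subgroups. It satisfies the Mittag-Leffler condition by noetherianity, so its limit is non-empty. By Artin's theorem \cite[Theorem 3.5]{Ar}, the map $\Pic(T)\to\varprojlim\Pic(E_i)$ has dense image. This proves the claim.

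By the negativity lemma \cite[Lemma 3.39]{KM}, an exceptional divisor which is numerically trivial on $E$ is zero. Hence $N\cap\Lambda=0$ and $r(\Lambda)\cap\Pic^0(E)=0$. Both sequences follow, with $G'$ a subquotient of the N\'eron-Severi group of $E$.
\end{proof}

\begin{cor}\label{criterion}
The point $P$ is mild if and only if $G$ is finite, if and only if $G$ is torsion. Any variety which has the singularities of a mild variety is mild.
\end{cor}

\begin{proof}
One has $\Cl(R)\cong N\oplus G$. A non-zero semi-abelian variety over $\bar k$ has infinitely many torsion points, and it has points of infinite order \cite{FJ}. So each of the three conditions forces $\Pic^0(E)=0$. Then $G$ is finitely generated, and the conditions are equivalent.

For the last assertion, we must see that a point $P$ of any variety $Z$ is mild if and only if $(P,0)\in Z\times\Aff^1$ is. Normalization commutes with the product by $\Aff^1$, so we may assume $Z$ normal and $P$ singular. Use the product of the chosen resolution with $\Aff^1$. It has the same $E$ and the same $r(\Lambda)$. The projection and the zero section show that it also has the same $r(\Pic(T))$. Thus $G$ is unchanged.
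\end{proof}

\begin{exa}\label{examples}
Quotient singularities have finite class groups. Local complete intersections which are regular in codimension $3$ are factorial \cite[XI, 3.14]{SGA2}. Both are therefore mild.

For a normal surface, take $E$ with strict normal crossings. The group $G'$ is finite because the intersection form on $E$ is negative definite. So $P$ is mild exactly when $E$ is a tree of rational curves. This covers rational singularities, and also others such as $x^2+y^3+z^7=0$.

The threefold node $xy=zw$, cones over curves of positive genus and the crossing $xy=0$ are not mild.
\end{exa}

If $G'$ is finite, then $\Cl(R)$ has no odd element, even when $P$ is not mild. Odd classes do exist over a number field, by the Mordell-Weil theorem.

\begin{prop}\label{odd}
Suppose that $P$ is not mild. After replacing $k$ by a finite extension, $P$ is a $k$-point and the henselization $R_k$ of $Z$ at $P$ has the following properties.
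\begin{enumerate}
\item The regular locus of $\Spec R_k$ has a $k((\varpi))$-point.
\item There are $c\in\Cl(R_k)$ and a finite Galois extension $k_1/k$ such that $c$ is odd in $\Cl(R_k\otimes_kL)$ for every finite extension $L/k$ with $L\cap k_1=k$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a formal arc through $P$ which is not contained in the singular locus. By Corollary \ref{criterion}, choose an element of $\Cl(R)$ whose image in $G$ has infinite order. Extend $k$ so that $P$, the arc and the resolution are defined over $k$, this element is fixed by $\Gamma_k$, and the maximal torus of $\Pic^0(E)$ is split. Then (1) holds.

By the Mordell-Weil theorem, $G^{\Gamma_k}$ is an extension of a finitely generated group by a power of $k^\times$. As $k^\times$ is the product of a finite group and a free abelian group, $G^{\Gamma_k}$ has a free subgroup of finite index. So it has finite torsion and is free modulo torsion. Put $\mathcal C=\Cl(R)$. By Lemma \ref{structure}, $\mathcal C^{\Gamma_k}$ has finite torsion. It has non-zero image in a free abelian group, so it maps onto $\Z$ and contains an odd element $c$.

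Let $U$ be the regular locus of $\Spec R_k$. Since $R^\times/\bar k^\times$ is uniquely divisible, the Hochschild-Serre spectral sequence gives an exact sequence
$$\Cl(R_k)=\Pic(U)\to\mathcal C^{\Gamma_k}\to\Br(k)\to\Br(U).$$
The last map is injective by (1), so $c$ comes from $\Cl(R_k)$.

The group $\mathcal C[2]$ is finite by Lemma \ref{structure}. Hence only finitely many $y\in\mathcal C$ satisfy $2y\in\{0,c\}+(\mathcal C^{\Gamma_k})_{\tors}$. Choose $k_1$ so that $\Gamma_{k_1}$ fixes them all. If $L\cap k_1=k$, then $\Gamma_k=\Gamma_L\Gamma_{k_1}$, so any such $y$ which is fixed by $\Gamma_L$ is fixed by $\Gamma_k$. By induction on the order, the $2$-primary torsion of $\mathcal C^{\Gamma_L}$ lies in $\mathcal C^{\Gamma_k}$. Suppose now that $c=2y+\tau$ in $\mathcal C^{\Gamma_L}$ with $\tau$ torsion. We may take $\tau$ to be $2$-primary. Then $\tau$, and hence $y$, is fixed by $\Gamma_k$. This contradicts the choice of $c$.
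\end{proof}

\section{Comparison I, mild singularities}\label{cI}

\begin{prop}\label{invisible}
Let $Y$ be a mild normal variety over $k$. Every class in $\Br(Y)$ is the sum of a torsion class and of a class which vanishes at every field-valued point of $Y$. In particular $Y(\A_k)^{\Br}=Y(\A_k)^{\tors}$.
\end{prop}

\begin{proof}
We may assume $Y$ integral. Let $j:U\to Y$ be the smooth locus and put $\mathcal F=R^1j_*\Gm$. As $j_*\Gm=\Gm$, the Leray spectral sequence gives an exact sequence
$$H^0(Y,\mathcal F)\xrightarrow{\ \partial\ }\Br(Y)\to\Br(U).$$
The stalk of $\mathcal F$ at $y\in Y(\bar k)$ is the class group of the henselization $R$ of $Y_{\bar k}$ at $y$. Since $R^\times$ is divisible, the Kummer sequence and the comparison theorem give
$$\Cl(R)[n]=(R^1j_*\mu_n)_y=\Hom\big(H_1(B_y\cap U(\C),\Z),\mu_n\big),$$
where $B_y$ is a small conical neighbourhood of $y$ in $Y(\C)$. A finite semi-algebraic triangulation of $Y(\C)$ compatible with $U(\C)$ shows that these homology groups are finitely generated and fall into finitely many isomorphism classes. They are finite because $Y$ is mild. So one integer $e\geq1$ kills the torsion of all these stalks.

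The sheaf $e\mathcal F$ then has uniquely divisible stalks at all $\bar k$-points. These points form a conservative family for the \'etale topology of $Y$. Hence $N=H^0(Y,e\mathcal F)$ is a $\Q$-vector space, and it contains $eH^0(Y,\mathcal F)$.

Let $\alpha\in\Br(Y)$. As $\Br(U)$ is torsion, there are $n\geq1$ and $w\in N$ with $n\alpha=\partial(w)$. Then $\alpha-\partial(w/n)$ is torsion. It remains to see that $\partial(N)$ vanishes at any point $y\in Y(\kappa)$, where $\kappa$ is a field. Let $Y'\to Y$ be a resolution. The group $\partial(N)$ dies in $\Br(Y')$, since $\Br(Y')$ injects into $\Br(k(Y))$. The point $y$ lifts to $Y'$ over a finite extension $\kappa'/\kappa$. So $y^*\partial(N)$ is killed by $[\kappa':\kappa]$. Being divisible, it is zero.
\end{proof}

\begin{thm}\label{positive}
If $X$ is a mild quasi-projective variety over $k$, then $X(\A_k)^{\desc}=X(\A_k)^{\et,\Br}$.
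\end{thm}

\begin{proof}
The normalization $\nu:\widetilde X\to X$ of $X_{\rm red}$ is finite and bijective on $\bar k$-points. It is therefore a universal homeomorphism. In characteristic zero it is bijective on field-valued points, hence on adelic points since it is proper. By topological invariance of the \'etale site, it identifies the finite \'etale covers of $X$ and of $\widetilde X$, together with their groups $H^2(-,\mu_n)$. Finite \'etale covers of $\widetilde X$ are mild and normal, so Proposition \ref{invisible} gives
$$X(\A_k)^{\et,\tors}=\nu\big(\widetilde X(\A_k)^{\et,\tors}\big)=\nu\big(\widetilde X(\A_k)^{\et,\Br}\big)\subseteq X(\A_k)^{\et,\Br}.$$
The opposite inclusion is trivial, and we conclude by Proposition \ref{desc-tors}.
\end{proof}

\section{A nodal quartic threefold}\label{sq}

The equation below is modelled on Iskovskikh's counterexample to the Hasse principle \cite{Is}. For later use we fix a finite Galois extension $k_1/k$. Let $O_k$ be the ring of integers of $k$.

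By Chebotarev's theorem for ray class fields, there is a totally positive $a\in O_k$ with $a\equiv1\pmod 8$ which generates a prime ideal $v_0$ unramified in $k_1$. Then $a$ is a square at all dyadic and archimedean places. Choose $b\in O_k$ which is a non-square unit modulo $v_0$ and has valuation $1$ at some other odd prime unramified in $k_1$. Put
$$K=k(\sqrt a),\qquad L=k(\sqrt a,\sqrt b).$$
Each quadratic subextension of $L/k$ ramifies at one of these two primes, so $L\cap k_1=k$.

For $\theta=(\theta_{ij})\in\SL_2(O_k)$ define quadratic forms
$$A=x_1^2-ax_0^2,\qquad B=x_2^2-bx_0^2,\qquad
\begin{pmatrix}C\\D\end{pmatrix}=\theta\begin{pmatrix}x_3^2-ax_0^2\\x_4^2-ax_0^2\end{pmatrix},$$
and let $Q\subset\PP^4_k$ be the quartic
\begin{equation}\label{eqQ}
A^2-aB^2=CD.
\end{equation}
Put $e_0=(\theta_{11}+\theta_{12})(\theta_{21}+\theta_{22})$. We require the following of $\theta$.
\begin{enumerate}
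\item[(a)] $\theta\equiv\mathrm{diag}(b,b^{-1})$ modulo $v_0$.
\item[(b)] $e_0$ is a fourth power in $k_v$ whenever $v$ is dyadic or has fewer than $37$ elements in its residue field.
\item[(c)] All $\theta_{ij}$ are non-zero, and none of $-a^2/(4\theta_{12}\theta_{22})$, $-a^2/(4\theta_{11}\theta_{21})$, $a^2e_0$ lies in $\{0,a^2,-ab^2,a^2-ab^2\}$.
\end{enumerate}
Such a $\theta$ exists. Indeed (a) gives $e_0\equiv1$ modulo $v_0$, so $e_0$ is a fourth power at $v_0$. At the other places in (b) it suffices to take $\theta$ close to the identity. The group $\SL_2(O_k)$ maps onto $\SL_2(O_k/\mathfrak n)$ for every ideal $\mathfrak n\neq0$, with Zariski dense fibres, and (c) is a non-empty Zariski open condition.

\begin{thm}\label{quartic}
The quartic $Q$ has the following properties.
\begin{enumerate}
\item Its singular locus is $\Sigma=\{A=B=C=D=0\}$. It consists of the $16$ ordinary double points $(1:\pm\sqrt a:\pm\sqrt b:\pm\sqrt a:\pm\sqrt a)$, at which $dA,dB,dC,dD$ are linearly independent.
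\item It has a smooth $k_v$-point for every place $v$.
\item $Q(\A_k)^{\desc}=Q(\A_k)$.
\item $Q(\A_k)^{\Br}=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $p_i=x_i^2-ax_0^2$ for $i=3,4$. Then $CD=\Psi(p_3,p_4)$, where $\Psi$ is a binary quadratic form of discriminant $1$. Write $\Psi_i=\partial\Psi/\partial p_i$. At a singular point one has
$$x_1A=x_2B=x_3\Psi_3=x_4\Psi_4=0.$$
If $x_0=0$, these equations force $x=0$, because $\Psi$ is non-degenerate and all $\theta_{ij}$ are non-zero. So let $x_0=1$. Then $A\in\{0,-a\}$ and $B\in\{0,-b\}$. Hence $A^2-aB^2$ lies in the set in (c), and it vanishes only if $A=B=0$. If $x_3=\Psi_4=0$, or $x_4=\Psi_3=0$, or $x_3=x_4=0$, then $\Psi$ takes the first, second or third value in (c) respectively, contradicting \eqref{eqQ}. Thus $\Psi_3=\Psi_4=0$, which gives $C=D=0$ and then $A=B=0$. The remaining assertions are clear from the formulas. In particular $Q$ is normal and geometrically integral.

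(2) We look for points with $x_0=0$, which are smooth by (1). At archimedean places take $(0:a^{1/4}:1:0:0)$. At $v_0$ and at the places in (b) take $(0:e_0^{1/4}:0:1:1)$. At any other place, $CD|_{x_0=0}$ is a binary quartic form which is non-zero modulo $v$, so it takes a unit value $e$ at an integral vector $(c_3,c_4)$. The plane curve
\begin{equation}\label{curve}
x_1^4-ax_2^4=ew^4
\end{equation}
has genus $3$ and good reduction. It has a $k_v$-point by the Hasse-Weil bound and Hensel's lemma, as the residue field has at least $37$ elements. This gives the point $(0:x_1:x_2:c_3w:c_4w)$ of $Q$.

(3) The Lefschetz hyperplane theorem holds for any hypersurface in $\PP^4$. It shows that $Q(\C)$ is simply connected and that $H^2(Q_{\bar k},\mu_n)$ is generated by $[\OO(1)]$. By the Hochschild-Serre spectral sequence, every torsion class in $\Br(Q)$ is constant. Every torsor over $Q$ under a finite group comes from $k$, so it has a twist with a section. Hence $Q(\A_k)^{\et,\tors}=Q(\A_k)$, and Proposition \ref{desc-tors} applies.

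(4) Let $U=Q\setminus\Sigma$, and consider the quaternion class
$$\beta=(a,C/x_0^2)=(a,D/x_0^2)\in\Br(k(Q)).$$
It can ramify only along a prime divisor on which $C$ vanishes. The form $B$ does not vanish identically there, since $\{A=B=C=0\}$ is a curve. So $a=(A/B)^2$ in the function field of that divisor, and the residue is trivial. By purity $\beta\in\Br(U)$, and $\beta$ dies on $U_K$.

The residue fields of $\Sigma$ contain $K$, so $\Sigma_K$ is a disjoint union of two copies of $\Sigma$. Remove one of them from $Q_K$. The resulting scheme $Q'$ is \'etale over $Q$, and $Q'\to Q$ is an isomorphism over $\Sigma$. Excision gives an exact sequence
$$\Br(Q)\to\Br(U)\oplus\Br(Q')\to\Br(U_K).$$
Let $\alpha\in\Br(Q)$ be a lift of $(\beta,0)$. We evaluate $\alpha$ at $x\in Q(k_v)$.

If $a$ is a square in $k_v$, then $x$ lifts to $Q'$, so $\alpha(x)=0$. Otherwise $v$ is finite and odd, and we take primitive integral coordinates for $x$. We claim that $C(x)$ or $D(x)$ is a unit. If not, then $v(A^2-aB^2)\geq2$, which forces $A\equiv B\equiv0$ modulo $v$. Now $a$ is a non-square unit if $v\neq v_0$, and $b$ is one if $v=v_0$. Either way $x_0\equiv0$. From $A\equiv B\equiv C\equiv D\equiv0$ we get $x\equiv0$, a contradiction.

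Thus $\alpha(x)=(a,\epsilon)$, where $\epsilon\in\{C(x),D(x)\}$ is a unit. For $v\neq v_0$ this is zero. For $v=v_0$, condition (a) gives $C\equiv bx_3^2$ and $D\equiv b^{-1}x_4^2$, so $\epsilon$ is a non-square and $\alpha(x)\neq0$. The sum of the local invariants of $\alpha$ is therefore $1/2$ at every adelic point.
\end{proof}

\begin{exa}
Over $\Q$, the conclusions of Theorem \ref{quartic} hold for
$$(x_1^2-17x_0^2)^2-17(x_2^2-3x_0^2)^2+(3x_3^2+17x_4^2-340x_0^2)(17x_3^2+96x_4^2-1921x_0^2)=0.$$
Here $a=17$, $b=3$ and $\theta=\left(\begin{smallmatrix}3&17\\-17&-96\end{smallmatrix}\right)$, so (a) and (c) hold. Condition (b) was only used to find local points at the primes $p<37$ other than $17$, and these can be found directly. For $p=2$, the number $17$ is a fourth power. For $p\equiv3\pmod4$, squares in $\mathbb F_p$ are fourth powers, so \eqref{curve} with $e=e_0=-2260$ has a point. For $p=5,13,29$, take $e=-51$ and lift $(x_1,x_2,w)=(1,1,1)$, $(1,0,1)$, $(8,0,1)$ respectively.
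\end{exa}

\section{Smooth families over a singular base}\label{families}

We now construct varieties which are smooth over a given variety $Z$ and map to $Q$. Their Brauer-Manin sets are empty by functoriality. An odd local class on $Z$ will prevent torsion classes from detecting this.

Keep the notation of \S\ref{sq}, and let a bar denote conjugation in $K/k$. Then $Q$ is defined by $\det q(x)=0$, where $q$ is the hermitian matrix
$$q(x)=\begin{pmatrix}C&A+\sqrt a\,B\\A-\sqrt a\,B&D\end{pmatrix}.$$
Let $Z$ be a quasi-projective variety over $k$, and let $\lambda$ be a matrix of regular functions on $Z$ all of whose $2\times2$ minors vanish. Let $V\subset Z$ be the open set where $\lambda\neq0$. On $V$ the image of $\lambda$ is a line bundle, which we call $M$.

Take variable row vectors $\xi,\xi'$, variable column vectors $\eta,\eta'$, and variables $u,u'$ in the affine plane $R_{K/k}\Aff^1$ minus its origin. Over $K$, the pair $(u,\bar u)$ is a point of $\Aff^2\setminus\{0\}$, and so is $(u',\bar u')$. Let $X_1\to Z$ be defined by
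$$u\bar u=\xi\lambda\eta,\qquad u'\bar u'=\xi'\lambda\eta'.$$
On $X_1$ we have the hermitian matrix
$$h=\begin{pmatrix}\xi\lambda\eta'&uu'\\ \bar u\bar u'&\xi'\lambda\eta\end{pmatrix},$$
and $\det h=0$ by the assumption on the minors. Finally take $x\in\Aff^5\setminus\{0\}$ and $g\in R_{K/k}\mathrm{Mat}_{2\times2}$, and let $X\to X_1$ be defined by the four equations
\begin{equation}\label{eqX}
q(x)=g\,h\,\bar g^{\tp}.
\end{equation}
The variety $X$ is quasi-projective, and $x$ defines a morphism $X\to Q$.

\begin{lem}\label{smooth}
The morphisms $X_1\to Z$ and $X\to X_1$ are smooth, the second of relative dimension $9$.
\end{lem}

\begin{proof}
The first is smooth because $(u,\bar u)\mapsto u\bar u$ is smooth away from the origin. For the second we work over $\bar k$, where $g_1=g$ and $g_2=\bar g^{\tp}$ are independent matrices. We show that the differential of $q(x)-g_1hg_2$ in the variables $(x,g_1,g_2)$ is onto at each point of $X$.

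If $q(x)=0$, then $dq_x$ is onto by Theorem \ref{quartic}(1). Otherwise $q(x)$ has rank one. Varying $g_1$ and $g_2$ then gives all matrices $\epsilon_1q(x)+q(x)\epsilon_2$, and these form the tangent hyperplane to $\{\det=0\}$ at $q(x)$. The image of $dq_x$ is not contained in this hyperplane, because $Q$ is smooth at $x$.
\end{proof}

Let $\Phi$ be the variety $X$ obtained from $Z=\Spec k$ and the $1\times1$ matrix $\lambda=(1)$. Locally on $V$, changes of bases turn $\lambda$ into a matrix with a single non-zero entry, equal to $1$. So $X_V\to V$ is Zariski-locally trivial, and its fibre is the product of $\Phi$ and an affine space.

In $X_V\times_kK$, let $W$ be the closed subscheme $\{u=0,\ \xi\lambda=0\}$, and define $W'$ in the same way from $u'$ and $\xi'$. Then $W$ lies in the open set $\{\bar u\neq0\}$. There it is the zero scheme of the section $\xi|_M$ of $M^{-1}$, since $u=\xi\lambda\eta/\bar u$. Hence $W$ is a Cartier divisor, and
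\begin{equation}\label{charts}
\OO(W)\cong\OO\ \text{ on }\{u\neq0\},\qquad \OO(W)\cong M^{-1}\ \text{ on }\{\bar u\neq0\}.
\end{equation}
The same holds for $W'$ with $u'$ in place of $u$.

\begin{lem}\label{fibre}
The space $\Phi(\C)$ is simply connected. The classes $[W]$ and $[W']$ form a basis of the $\Z/n$-module $H^2(\Phi_{\bar k},\mu_n)$, on which $\Gamma_k$ acts through the quadratic character of $K/k$. Moreover $\Phi(\A_k)\neq\emptyset$.
\end{lem}

\begin{proof}
We first work over $\C$. Removing a closed subset of codimension at least $2$ from a smooth variety does not change $\pi_i$ for $i\leq2$. We use this several times.

Here $\xi$ and $\eta$ are scalars, and $X_1=\Phi_1\times\Phi_1$, where $\Phi_1$ is the variety of matrices $\left(\begin{smallmatrix}\xi&u\\ \bar u&\eta\end{smallmatrix}\right)$ of rank one with $(u,\bar u)\neq0$. Its complement in the variety of all rank one matrices has codimension $2$. The column space makes the latter a bundle over $\PP^1$ with fibre $\Aff^2\setminus\{0\}$. So $\Phi_1\to\PP^1$ is an isomorphism on $\pi_i$ for $i\leq2$, and $\{\xi=u=0\}$ is one of its fibres.

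Over the open set $\{h\neq0\}$, the matrix $h$ has rank one. There $\Phi\to X_1$ is a locally trivial bundle with fibre $\Phi_2\times\Aff^4$, where
$$\Phi_2=\{(x,y,w)\in(\Aff^5\setminus\{0\})\times\Aff^2\times\Aff^2:\ q(x)=yw^{\tp}\}.$$
By Lemma \ref{smooth}, $\Phi_2$ is smooth of pure dimension $5$. Its subset $\{w=0\}$ has dimension $3$. The complement of this subset is the restriction of the $\Gm^2$-torsor $(\Aff^5\setminus\{0\})\times(\Aff^2\setminus\{0\})\to\PP^4\times\PP^1$ to
$$\widetilde Q=\{(x,w):\ q(x)\,(w_2,-w_1)^{\tp}=0\}.$$
Thus $\widetilde Q$ is a smooth threefold, and it is the intersection of two divisors of bidegree $(2,1)$. By the Lefschetz theorem, $\pi_i(\widetilde Q)=\pi_i(\PP^4\times\PP^1)$ for $i\leq2$. Comparing the homotopy sequences of the two torsors, we find that $\pi_i(\Phi_2)$ is trivial for $i\leq2$.

The set $\{h=0\}$ lies in $\{u=\bar u'=0\}\cup\{\bar u=u'=0\}$. So it has codimension at least $2$ in $X_1$, and so does its preimage in $\Phi$, by smoothness. Altogether $\Phi\to\PP^1\times\PP^1$ is an isomorphism on $\pi_i$ for $i\leq2$. This gives simple connectedness and, by the Hurewicz theorem, the basis. The sum of $W$ and its conjugate is the divisor of $\xi$, and similarly for $W'$. This gives the Galois action.

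By Theorem \ref{quartic}(2) and the implicit function theorem, each $Q(k_v)$ contains a point $x$ with $C(x)\neq0$. Together with
$$u=u'=\xi'=\eta'=1,\qquad \xi=\eta^{-1}=C(x),\qquad g=\mathrm{diag}\big(1,\,A(x)-\sqrt a\,B(x)\big),$$
it gives a $k_v$-point of $\Phi$. As $\Phi$ is smooth and geometrically integral, it has integral points at almost all places, by the Lang-Weil estimates and Hensel's lemma.
\end{proof}

\begin{prop}\label{key}
Suppose that $V$ is connected and has a $k$-point. Let $\ell=\bar k$, or else suppose that $V_{\bar k}$ has trivial \'etale fundamental group and let $\ell=L$. Let $P\in Z(k)$, and put
$$S=\Spec(\OO^h_{Z,P}\otimes_k\ell),\qquad S^\circ=S\times_ZV.$$
Assume that $S^\circ$ is geometrically connected over $\ell$, that it has an $\ell((\varpi))$-point, and that $M$ is odd in $\Pic(S^\circ)$. Then
$$X(\A_k)^{\Br}=\emptyset\qquad\text{and}\qquad X(\A_k)^{\desc}\neq\emptyset.$$
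\end{prop}

\begin{proof}
The first assertion holds because $X$ maps to $Q$. Let $z\in V(k)$. The fibre $X_z$ has adelic points by Lemma \ref{fibre}, and we show that they all lie in $X(\A_k)^{\et,\tors}$. This suffices by Proposition \ref{desc-tors}.

Let $Y\to X$ be a torsor under a finite group. Since $X_z(\C)$ is simply connected, after twisting $Y$ the inclusion of $X_z$ lifts to a $k$-morphism $j:X_z\to Y$. It is enough to prove that $j^*\gamma$ comes from $H^2(k,\mu_n)$ for every $n$ and every $\gamma\in H^2(Y,\mu_n)$.

Step 1. By Lemma \ref{bundle}(1), the restriction of $Y$ to $X_V$ is $X_V\times_VV_1$ for a finite \'etale cover $V_1\to V$. The lift $j$ determines a $k$-point of $V_1$. Let $V'$ be the connected component of this point. It is geometrically connected and maps onto $V$. Put $Y'=X_V\times_VV'\subset Y$, and let $p:Y'_K\to V'_K$ be the projection. By Lemma \ref{fibre}, $R^2p_*\mu_n$ is the constant sheaf with basis $[W],[W']$. Lemma \ref{bundle}(2) gives
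\begin{equation}\label{decomp}
\gamma|_{Y'_K}=m[W]+m'[W']+p^*\gamma_0,\qquad m,m'\in\Z/n,\quad\gamma_0\in H^2(V'_K,\mu_n).
\end{equation}
The image of $j^*\gamma$ in $H^2((X_z)_{\bar k},\mu_n)$ is $m[W]+m'[W']$. It is fixed by $\Gamma_k$, so $2m=2m'=0$.

Step 2. The morphism $X_L\to Z_L$ has four sections $e_{\pm\pm}$, given by
$$\xi=\xi'=0,\qquad\eta=\eta'=0,\qquad g=0,\qquad x=(1,\sqrt a,\sqrt b,\sqrt a,\sqrt a),$$
with $(u,\bar u)$ equal to $(1,0)$ or $(0,1)$ according as the first sign is $+$ or $-$, and similarly for $(u',\bar u')$ and the second sign. We regard them as morphisms $S\to X_L$.

The morphism $S^\circ\to V$ has a lift $\rho:S^\circ\to V'$. If $\ell=L$ this is clear, as $V'=V$. If $\ell=\bar k$, then $S$ is strictly henselian, so $e_{++}^*Y$ is a trivial cover of $S$. Its restriction to the connected scheme $S^\circ$ is $S^\circ\times_VV_1$. The non-empty open and closed subscheme $S^\circ\times_VV'$ therefore has a section.

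For each of the four sections $e$, the pair $(e,\rho)$ is a morphism $S^\circ\to Y'$, and so gives a section of $e^*Y\to S$ over $S^\circ$. As $S$ is henselian, $e^*Y=S\times_\ell Y_0$ with $Y_0$ finite \'etale over $\ell$. As $S^\circ$ is geometrically connected, the section is given by an $\ell$-point of $Y_0$. Thus $(e,\rho)$ extends to a morphism $\tilde e:S\to Y$.

Step 3. Pull back \eqref{decomp} by $(e_{++},\rho)$ and by $(e_{-+},\rho)$. The terms in $W'$ and $\gamma_0$ give the same result in both cases. So \eqref{charts} yields
$$m[M]=\big(\tilde e_{++}^{\,*}\gamma-\tilde e_{-+}^{\,*}\gamma\big)\big|_{S^\circ}\quad\text{in }H^2(S^\circ,\mu_n).$$
The right-hand side comes from $H^2(S,\mu_n)=H^2(\ell,\mu_n)$. Evaluation at an $\ell((\varpi))$-point is injective on $H^2(\ell,\mu_n)$ and kills $[M]$. Hence $m[M]=0$.

Suppose that $m\neq0$. Then $n$ is even and $m=n/2$, so $(n/2)M=nM'$ for some $M'\in\Pic(S^\circ)$. This makes $M-2M'$ torsion, although $M$ is odd. So $m=0$, and $m'=0$ by the same argument with $e_{+-}$.

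Therefore $j^*\gamma$ dies over $\bar k$. Since $H^1((X_z)_{\bar k},\mu_n)=0$, the Hochschild-Serre spectral sequence shows that it comes from $H^2(k,\mu_n)$.
\end{proof}

\section{Comparison II, all other singularities}\label{cII}

The class given by Proposition \ref{odd} need not stay odd over $\bar k$. To use it in Proposition \ref{key}, we must move the singularity and the class to a simply connected variety. We do so by perturbing an equation by the square of its Jacobian ideal. The idea is Tougeron's \cite{To}, and such perturbations were used to control class groups in \cite{PS} and \cite{BN}. A tilde denotes normalization in the next lemma.

\begin{lem}\label{model}
Let $Z$ be an affine geometrically integral variety over $k$ of dimension $d\geq1$, let $P\in\widetilde Z(k)$ and let $c\in\Cl(\widetilde Z)$. There are a quasi-affine geometrically integral variety $Z^+$ with the singularities of $Z$, a point $P^+\in\widetilde Z^+(k)$ and a Weil divisor $\Delta^+$ on $\widetilde Z^+$ with the following properties.
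\begin{enumerate}
\item $\widetilde Z^+$ contains a smooth open subset $H^\circ$ with a $k$-point such that $H^\circ(\C)$ is simply connected.
\item For some $N$, the henselizations of $\widetilde Z^+$ at $P^+$ and of $\widetilde Z\times\Aff^N$ at $(P,0)$ are $k$-isomorphic, in such a way that the class of $\Delta^+$ corresponds to the pull-back of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Noether normalization and a primitive element give a finite birational morphism from $Z$ to a hypersurface $H_0=\{f=0\}$ in $\Aff^{d+1}=\Spec k[y]$. Let $\mathfrak c\subset k[y]$ be the annihilator of $k[\widetilde Z]/k[H_0]$. It contains $f$, and $\widetilde Z\to H_0$ is an isomorphism outside its zero set $V(\mathfrak c)$. By Bertini's theorem, $c$ is the class of a reduced effective divisor $\Delta$ with no component above $V(\mathfrak c)$. Let $\mathfrak d\subset k[y]$ be the ideal of the image of $\Delta$, and let $g_1,\dots,g_s$ generate $\mathfrak c\mathfrak d$. Let $\delta$ be the column vector of partial derivatives of $f$.

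Let $\Aff^N$ have as coordinates a scalar $t$ and square matrices $T_1,\dots,T_s$ of size $d+1$. Define $H\subset\Aff^{d+1}\times\Aff^N$ by
$$tf+\sum_{i=1}^sg_i\,\delta^{\tp}T_i\,\delta=0.$$
This equation is linear in $(t,T_1,\dots,T_s)$. The common zeros of its coefficients form a proper closed subset of $H_0$, which has codimension at least $2$ in $\Aff^{d+1}$. So $H$ is geometrically integral, and the part $H^\circ$ of $H$ above the complement of this subset is a vector bundle. In particular $H^\circ$ is smooth, has a $k$-point, and $H^\circ(\C)$ is simply connected.

Write $f(y+w)=f(y)+\delta^{\tp}w+w^{\tp}\,\Xi(y,w)\,w$ with a polynomial matrix $\Xi$. On $\{t\neq0\}$ put $U=t^{-1}\sum g_iT_i$ and $T_i'=T_i+U^{\tp}\,\Xi(y,U\delta)\,T_i$. Then
\begin{equation}\label{taylor}
t\,f(y+U\delta)=t\,f(y)+\sum_ig_i\,\delta^{\tp}T_i'\,\delta.
\end{equation}
Consider the morphisms
$$\phi(y,t,T_i)=(y+U\delta,t,T_i),\qquad\psi(y,t,T_i)=(y,t,T_i').$$
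Let $y_0\in H_0(k)$ be the image of $P$, and put $o=(y_0,1,0)$. Both morphisms fix $o$ and are \'etale at $o$. If $\mathfrak a$ is $\mathfrak c$ or $\mathfrak d$ and $\epsilon\in\mathfrak a$, then $\phi^*\epsilon-\epsilon\in\mathfrak a\,\mathfrak m_o$. By Nakayama's lemma, $\phi^*\mathfrak a$ and $\psi^*\mathfrak a=\mathfrak a$ generate the same ideal near $o$. Choose an open neighbourhood $\Omega\subset\{t\neq0\}$ of $o$ on which this holds and on which $\phi$ and $\psi$ are \'etale, and restrict both morphisms to $\Omega$.

By \eqref{taylor}, we have $\phi^{-1}(H_0\times\Aff^N)=\psi^{-1}(H)$. Call this scheme $H'$. Its normalization $\widetilde H'$ is the pull-back of $\widetilde Z\times\Aff^N$ by $\phi$, and also the pull-back of $\widetilde H$ by $\psi$. Let $Z'$ be the pull-back of $Z\times\Aff^N$ by $\phi$. As sheaves on $H'$,
$$\mathfrak c\,\OO_{\widetilde H'}\subset\OO_{H'}\subset\OO_{Z'}\subset\OO_{\widetilde H'}.$$
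The morphism $\psi$ is the identity modulo $\mathfrak c$. So the \'etale surjection $H'\to H_1:=\psi(H')$ is an isomorphism over the closed subscheme defined by $\mathfrak c$. Consequently $\OO_{Z'}=\psi^*\mathcal A_1$ for a coherent $\OO_{H_1}$-subalgebra $\mathcal A_1$ of $\OO_{\widetilde H}|_{H_1}$. Let $\mathcal A\subset\OO_{\widetilde H}$ consist of the sections whose restriction to $H_1$ lies in $\mathcal A_1$. It is a coherent $\OO_H$-algebra.

Let $Z^+$ be the part of the affine variety $\Spec_H\mathcal A$ above $H^\circ\cup H_1$. Above $H^\circ$ it equals $H^\circ$. Above $H_1$ it has an \'etale cover by $Z'$, which is \'etale over $Z\times\Aff^N$. So $Z^+$ has the singularities of $Z$. Its normalization is open in $\widetilde H$, and (1) holds.

The points $o$ and $(P,1,0)$ define a $k$-point of $\widetilde H'$. Let $P^+$ be its image in $\widetilde Z^+$. Let $\Delta^+$ be the closure in $\widetilde Z^+$ of the preimage of $V(\mathfrak d)\setminus V(\mathfrak c)$, with its reduced structure. It lies above $H_1$. Closure commutes with \'etale pull-back, so $\Delta^+$ and $\Delta\times\Aff^N$ have the same pull-back to $\widetilde H'$. Hence $\Delta^+$ is a divisor, and (2) holds after a translation in $t$.
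\end{proof}

The second lemma lets us return from the normalization to a unibranch variety.

\begin{lem}\label{pinch}
Let $Z$ be a reduced quasi-projective variety over $k$ all of whose points are unibranch, with normalization $\widetilde Z$. Let $X'$ be a geometrically integral quasi-projective variety, smooth over $\widetilde Z$, such that $X'(\A_k)^{\Br}=\emptyset$ and $X'(\A_k)^{\desc}\neq\emptyset$. Then there is a geometrically integral affine variety $X$, smooth over $Z$, such that $X(\A_k)^{\Br}=\emptyset$ and $X(\A_k)^{\desc}\neq\emptyset$.
\end{lem}

\begin{proof}
By Lemma \ref{bundle}(3) and Proposition \ref{desc-tors}, the hypotheses on $X'$ pass to any torsor over $X'$ under a vector bundle. Every quasi-projective variety has such a torsor with affine total space \cite[Lemme 1.5]{Jo}. Apply this first to $Z$, pulling everything back, and then to $X'$. We may thus assume that $Z$, $\widetilde Z$ and $X'$ are affine.

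The finite extension $k[Z]\subset k[\widetilde Z]$ is bijective on spectra and trivial on residue fields. By \cite[Lemma 2.6]{Sw}, it is a finite tower of extensions $R_0\subset R_1=R_0[w]$ with $w^2,w^3\in R_0$. It suffices to treat one such step, with $X'=\Spec R_1'$ smooth over $R_1$. The ideal $I=w^2R_1$ lies in $R_0$, we have $R_0=R_0/I\times_{R_1/I}R_1$, and $(R_0/I)_{\rm red}=(R_1/I)_{\rm red}$.

Smooth algebras lift along nilpotent surjections, uniquely up to isomorphism. So there is a smooth $R_0/I$-algebra $R''$ whose base change to $R_1/I$ is isomorphic to $R_1'/IR_1'$. Put
$$R_0'=R''\times_{R_1'/IR_1'}R_1'.$$
By the patching theorem for flat modules \cite[Th\'eor\`eme 2.2]{Fe}, $R_0'$ is flat over $R_0$ and $R_0'\otimes_{R_0}R_1=R_1'$. It is of finite type over $k$ by the Artin-Tate lemma, and its fibres over $R_0$ are smooth. Thus $X=\Spec R_0'$ is smooth over $R_0$.

The morphism $\nu:X'\to X$ is a finite universal homeomorphism, and $R_0'\subset R_1'$. So $X$ is geometrically integral, $\nu$ is bijective on adelic points, and $X(\A_k)^{\desc}\neq\emptyset$ by functoriality. The \'etale sheaf $\nu_*\Gm/\Gm$ equals $(\OO_{X'}/I)^\times/(\OO_X/I)^\times$. The logarithm identifies it with the quotient of the nilradicals of these two sheaves of rings, which is coherent. Since $X$ is affine, $\Br(X)\to\Br(X')$ is onto. Hence $X(\A_k)^{\Br}=\emptyset$.
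\end{proof}

\begin{thm}\label{negative}
Let $Z$ be a reduced variety over $k$ which is not mild. After a finite extension of $k$, there is a quasi-projective variety $X$ with the singularities of $Z$ such that $X(\A_k)^{\Br}=\emptyset$ and $X(\A_k)^{\desc}\neq\emptyset$. If all points of $Z$ are unibranch, then $X$ can be taken geometrically integral.
\end{thm}

\begin{proof}
We are free to extend $k$ and to replace $Z$ by an \'etale neighbourhood of a non-mild point.

\smallskip
(1) Suppose that some point $P_0$ of $Z$ is not unibranch. We may assume that $Z$ is affine and reducible, that $P_0\in Z(k)$, and that $P_0$ lies on every irreducible component. Let $Z_1$ be one component and $Z_2$ the union of the others. Let $f_1,\dots,f_r$ generate the ideal of $Z_1$ and $g_1,\dots,g_s$ that of $Z_2$, so that $f_ig_j=0$. On $Z\times\Aff^1$, with $t$ the coordinate of $\Aff^1$, all $2\times2$ minors of
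$$\lambda=\begin{pmatrix}t&g_1&\cdots&g_s\\f_1&0&\cdots&0\\ \vdots&\vdots&&\vdots\\f_r&0&\cdots&0\end{pmatrix}$$
vanish. We check the hypotheses of Proposition \ref{key} for $Z\times\Aff^1$, $P=(P_0,0)$ and $\ell=\bar k$.

The set $V$ contains $Z\times\Gm$ as a dense subset, so it is connected and has a $k$-point. The irreducible components of $S$ correspond to the branches of $Z_{\bar k}$ at $P_0$. They all contain the generic point of the line $P_0\times\Aff^1$, which lies in $S^\circ$. So $S^\circ$ is connected and has a $\bar k((\varpi))$-point.

For $i=1,2$, choose an arc $\Spec\bar k[[y_i]]\to Z_i$ centred at $P_0$ whose generic point is outside $Z_1\cap Z_2$. The two arcs define a morphism
$$\Spec\bar k[[y_1,y_2,t]]/(y_1y_2)\to S,$$
which maps the punctured spectrum $\Pi$ into $S^\circ$. The two components of $\Pi$ are punctured spectra of regular local rings of dimension $2$, and they meet in $\Spec\bar k((t))$. Hence
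$$\Pic(\Pi)=\bar k((t))^\times/\bar k[[t]]^\times=\Z.$$
The bundle $M$ is generated by $(1,0,\dots,0)^{\tp}$ on the first component and by $(t,f_1,\dots,f_r)^{\tp}$ on the second. On the intersection these generators differ by the factor $t$. So $M$ generates $\Pic(\Pi)$, and it is odd in $\Pic(S^\circ)$. Proposition \ref{key} now gives the required $X$, smooth over $Z$.

\smallskip
(2) Suppose that all points of $Z$ are unibranch. Then the normalization $\widetilde Z$ has a non-mild point $P$. Let $k$, $R_k$, $c$ and $k_1$ be as in Proposition \ref{odd} for $(\widetilde Z,P)$. The schemes $Z$ and $\widetilde Z$ have the same \'etale site. Passing to a connected \'etale neighbourhood of $P$ with the same residue field, we may assume that $Z$ is affine and geometrically integral and that $c$ comes from $\Cl(\widetilde Z)$. Let $Z^+$, $P^+$ and $\Delta^+$ be given by Lemma \ref{model}. Construct $Q$ as in \S\ref{sq}, with $L\cap k_1=k$.

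As $\widetilde Z^+$ is quasi-affine, the sheaves $\OO(\Delta^+)$ and $\OO(-\Delta^+)$ are generated by finitely many rational functions $f_i$ and $g_j$ respectively. Put $\lambda=(f_ig_j)$. This is a matrix of regular functions on $\widetilde Z^+$ with vanishing $2\times2$ minors. The set $V$ is the locus where $\Delta^+$ is Cartier, and $M\cong\OO(-\Delta^+)|_V$. We check the hypotheses of Proposition \ref{key} for $\widetilde Z^+$, $P^+$ and $\ell=L$.

The variety $V$ is normal and contains $H^\circ$ as a dense open subset. So it is connected, it has a $k$-point, and $V_{\bar k}$ has trivial \'etale fundamental group. By normality, $S^\circ$ is geometrically irreducible. Lemma \ref{model}(2) and the zero section of $\widetilde Z\times\Aff^N$ give a morphism from the regular locus of $\Spec(R_k\otimes_kL)$ to $S^\circ$, under which $M$ pulls back to $-c$. By Proposition \ref{odd}, $S^\circ$ has an $L((\varpi))$-point and $M$ is odd in $\Pic(S^\circ)$.

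We obtain a quasi-projective variety $X'$, smooth over $\widetilde Z^+$, with empty Brauer-Manin set and non-empty descent set. It is geometrically integral, because $\widetilde Z^+$ and the generic fibre are. Lemma \ref{pinch} then gives a geometrically integral variety $X$ with the same two properties which is smooth over $Z^+$. It has the singularities of $Z$.
\end{proof}

\end{document}
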